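\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{proposition}[lemma]{Proposition}

\numberwithin{equation}{section}

\title{Prescribing scalar curvatures:\\ an elementary approach to the exit set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a closed manifold of negative Yamabe invariant, Mayer and Zhu related the conformal prescription of a sign changing scalar curvature to the topology of an exit set. We give a short proof of their theorem. One explicit descent step replaces the curvature flow and its blow-up analysis. For their double peak function, the inequalities of Sobolev and H\"older replace the bubble expansions, in all dimensions at once.
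\end{abstract}

\tableofcontents

\section{Introduction}

Let $(M^n,g_0)$, $n\geq 3$, be a closed, connected Riemannian manifold of negative Yamabe invariant. After a conformal change we may suppose $R_{g_0}=-1$. The metric $u^{\frac{4}{n-2}}g_0$ then has scalar curvature $K$ exactly when
\begin{equation}\label{equation}
Lu=-c_n\Delta u-u=Ku^{p-1},\quad u>0,
\qquad c_n=\frac{4(n-1)}{n-2},\quad p=\frac{2n}{n-2}.
\end{equation}
Kazdan and Warner \cite{KW} solved \eqref{equation} for $K<0$, and the case $K\leq 0$ is treated in \cite{Ouyang,VV}. For sign changing $K$ with a small positive part, solutions were obtained by Rauzy \cite{Rauzy}, by Aubin and Bismuth \cite{AB} and, as minimizers of a scaling invariant energy $J$, by Mayer and Zhu \cite{MZ1}. In \cite{MZ2} the latter authors described what remains of the variational structure when $J$ has no minimizer. Our purpose is to simplify the proof of their main theorem.

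To state it, let
$$
r_u=\int c_n|\nabla u|^2-u^2,\qquad k_u=\int Ku^p,\qquad
J(u)=\frac{-k_u}{(-r_u)^{p/2}},
$$
where integrals are taken with respect to $d\mu_{g_0}$. Inside
$$
N=\{u\in C^\infty(M)\;:\;u>0,\ \|u\|_{L^p}=1,\ r_u<0\}
$$
lie the variational space and the exit set,
$$
X=N\cap\{k<0\}\quad\text{and}\quad E=N\cap\{k=0\}.
$$
We write $\{\partial J=0\}$ for the set of critical points of $J$ in $X$. Each of them is a multiple of a solution of \eqref{equation}. All topological statements below hold for both the $C^\infty$- and the $H^1$-topology on $N$.

\medskip
\noindent\textbf{Hypotheses.} The function $K$ is smooth and changes sign, and
\begin{enumerate}
\item[(H1)] $g_0$ is smooth and $R_{g_0}=-1$;
\item[(H2)] $L$ has positive first Dirichlet eigenvalue on some smooth open set $\Omega\supset\{K\geq0\}$.
\end{enumerate}
We also keep the convention
\begin{equation}\label{mean}
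\int K<0,
\end{equation}
by which $X$ contains a constant. It is a standing assumption of \cite{MZ1} and is used tacitly in \cite[Lemma 3.6]{MZ2}. It is necessary for solvability, as one sees by testing \eqref{equation} with $u^{1-p}$.

\begin{thm}[{\cite[Theorem 2]{MZ2}}]\label{main}
Under these hypotheses the following holds.
\begin{enumerate}[label=(\roman*)]
\item $J$ attains its infimum on $X$ if and only if $E=\emptyset$. In that case $\{\partial J=0\}\neq\emptyset$.
\item If $\{\partial J=0\}=\emptyset$, then $E$ is a strong deformation retract of $X\cup E$, and both spaces are contractible.
\item Let $K=K_{dp}$ be the double peak function \eqref{Kdp}, with $\bar\lambda_1,\bar\lambda_2$ large. Then $E$ has at least two connected components, and $\{\partial J=0\}\neq\emptyset$.
\end{enumerate}
\end{thm}

The only earlier proof known to us is that of \cite{MZ2}. For (i) and (ii) it glues a Yamabe type flow to a second flow near $E$, and it imports from \cite{MZ1} long time existence, the analysis of Palais--Smale sequences and a minimization theorem. For (iii) it decomposes $u$ into a constant, a bubble and a remainder, expands $r$, $k$ and the volume to second order, and distinguishes three ranges of dimensions.

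We obtain (i) and (ii) from the single map
$$
u\longmapsto\sqrt{(u+tw)^2+t^2},
$$
where $w$ is the direction of steepest descent of $J$ in $H^1$. This map visibly preserves smoothness and positivity, and Taylor's formula shows that it lowers $J$. One application gives (i), and iteration gives (ii). For (iii) we show that a function in $N$ cannot carry the mass required for $k=0$ if this mass is shared equally between the two peaks. This separates $E$.

\begin{remark}
\begin{enumerate}[label=(\roman*)]
\item The further hypothesis $\ker L=\{0\}$ of \cite{MZ2} enters only through the Green's function in the formula for $K_{dp}$. No proof below uses it.
\item We use \eqref{mean} only to see that $X\neq\emptyset$ and that $X\cup E$ is contractible. Part (i) and the retraction in (ii) are thus proved whenever $X\neq\emptyset$. The appendix shows that each of the two consequences of \eqref{mean} can fail without it, so it cannot be dropped from the theorem.
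\end{enumerate}
\end{remark}

Several ingredients are borrowed. The interpolation in Lemma \ref{interpolation} is that of \cite[Lemma 3.6]{MZ2}, and (H2) enters as in \cite[Lemma 3.1]{MZ2}. We prove what we need of both. The square root is the usual regularization of the absolute value, and Section \ref{sec_retraction} is a discrete variant of the classical deformation lemma, cf.\ \cite{Struwe}. Section \ref{sec_peaks} rests on the strict subadditivity behind Lions' concentration-compactness principle \cite{Lions} and on concentrating test functions as in \cite{Aubin}. Finally, the question whether $E$ is empty is closely related to a threshold for the Nehari method which goes back to Ouyang \cite{Ouyang}. For subcritical Dirichlet problems, minimizers at this threshold are obtained in \cite[Lemma 2.1]{IS}.

\section{Preliminaries}\label{sec_prelim}

\noindent\textbf{Notation.} We write $\|u\|^2=\int|\nabla u|^2+u^2$ and $\|\cdot\|_q=\|\cdot\|_{L^q}$, and $|A|$ for the volume of a set $A$. For $u\in N$ we have $c_n\|\nabla u\|_2^2<\|u\|_2^2\leq|M|^{2/n}$. Together with the Sobolev embedding this gives constants $c,C>0$ with
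\begin{equation}\label{bounds}
\|u\|\leq C,\qquad \|u\|_2\geq c,\qquad |r_u|\leq C\qquad\text{on }N.
\end{equation}

Besides Rellich's theorem and linear elliptic theory we use two classical facts.
\begin{enumerate}
\item[(R)] If $u\in H^1$ solves $-\Delta u=Vu$ weakly with $V\in L^{n/2}$, then $u\in L^q$ for all $q<\infty$ \cite{Trudinger,BK}. Hence, by elliptic regularity and the strong maximum principle, a weak solution $0\leq u\not\equiv0$ of $Lu=fu^{p-1}$ with smooth $f$ is positive and smooth.
\item[(S)] The best constant in $S\|f\|_p^2\leq c_n\|\nabla f\|_2^2$, $f\in C_c^\infty(\R^n)$, is \cite{Aubin,Talenti}
$$
S=4n(n-1)c_1^{2/n},\qquad c_1=\int_{\R^n}\frac{dx}{(1+|x|^2)^n}=2^{-n}|\mathbb S^n|.
$$
\end{enumerate}

\begin{lemma}\label{interpolation}
For smooth $z>0$ with $\|z\|_p=1$ and $0\leq\theta\leq1$ let
$$
z_\theta=\Big(\theta z^p+\frac{1-\theta}{|M|}\Big)^{1/p}.
$$
Then $\|z_\theta\|_p=1$, the function $\theta\mapsto k_{z_\theta}$ is affine, and
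\begin{equation}\label{r_theta}
r_{z_\theta}\leq\theta^{2/p}c_n\|\nabla z\|_2^2
-\max\big\{\theta^{2/p}\|z\|_2^2,\ |M|^{2/n}(1-\theta)^{2/p}\big\}.
\end{equation}
In particular $X\cup E$ is contractible.
\end{lemma}

\begin{proof}
The first two claims are clear. We have $\nabla z_\theta=(\theta^{1/p}z/z_\theta)^{p-1}\theta^{1/p}\nabla z$, and $z_\theta^p$ dominates each of its two summands. This gives \eqref{r_theta}. By \eqref{mean} and \eqref{r_theta}, the map $(z,\theta)\mapsto z_\theta$ contracts $X\cup E$ within itself to the constant $|M|^{-1/p}$. It is continuous in $C^\infty$, and in $H^1$ by dominated convergence.
\end{proof}

For $u\in X\cup E$ let
$$
\kappa_u=\frac{k_u}{r_u}=J(u)|r_u|^{\frac p2-1}\geq0,\qquad
w_u=(1-\Delta)^{-1}\big(Ku^{p-1}-\kappa_uLu\big)\in C^\infty(M).
$$
The function $w_u$ depends continuously on $u$ in either topology, and
$$
\partial J(u)=-p\,|r_u|^{-p/2}(1-\Delta)w_u .
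$$
The next lemma is all the compactness we need. It does not assert strong convergence, so bubbles never have to be examined.

\begin{lemma}\label{weak_limit}
Suppose that $u_j\in X\cup E$, $J(u_j)\to\ell<\infty$ and $\|w_{u_j}\|\to0$. Then $J$ has a critical point in $X$ of energy at most $\ell$.
\end{lemma}

\begin{proof}
By \eqref{bounds} we may assume that $u_j\to u$ weakly in $H^1$ and strongly in $L^q$ for $q<p$, and that $|r_{u_j}|\to\sigma$. Then $\kappa_{u_j}\to\kappa=\ell\sigma^{\frac p2-1}$ and
$$
0\leq u\not\equiv0,\qquad r_u\leq-\sigma\leq0,\qquad \kappa Lu=Ku^{p-1}\ \text{ weakly}.
$$
If $\kappa=0$, then $u$ vanishes almost everywhere outside the compact set $\{K=0\}\subset\Omega$. Thus $u\in H_0^1(\Omega)$, and (H2) gives the contradiction $r_u>0$.

Hence $\kappa,\sigma>0$, and $u$ is smooth and positive by (R). Testing with $u$ gives $k_u=\kappa r_u<0$. So $u/\|u\|_p\in X$ is a critical point, and
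$J(u)=\kappa|r_u|^{1-\frac p2}\leq\kappa\sigma^{1-\frac p2}=\ell$.
\end{proof}

\section{Retraction onto the Exit Set}\label{sec_retraction}

Let $Z_\ell=\{u\in X\cup E: J(u)\leq\ell\}$. For $u\in X\cup E$ and $0\leq s\leq 1$ define
$$
v_s=\sqrt{(u+tw_u)^2+t^2}\quad\text{with}\quad t=s|r_u|,
\qquad \Phi(u,s)=\frac{v_s}{\|v_s\|_p}.
$$
Then $v_0=u$, every $v_s$ is smooth and positive, and
$$
\nabla v_s=\frac{u+tw_u}{v_s}\,\nabla(u+tw_u),\qquad |u+tw_u|\leq v_s .
$$
Consequently
\begin{equation}\label{r_drops}
r_{v_s}\leq r_{u+tw_u}.
\end{equation}
Moreover $\Phi$ is continuous in $C^\infty$, and in $H^1$ by dominated convergence.

\begin{lemma}\label{step}
Suppose that $\|w_u\|\geq\delta>0$ on $Z_\ell$. Then for every sufficiently small $\tau>0$ and all $u\in Z_\ell$:
\begin{enumerate}[label=(\roman*)]
\item $r_{v_s}<0$ for $0\leq s\leq\tau$;
\item $J(v_s)\leq J(u)-s^2$, if $0\leq s\leq\tau$ and $k_{v_s}\leq0$;
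\item if $s\mapsto k_{v_s}$ has a zero in $[0,\tau]$, then it is strictly increasing on $[0,\tau]$.
\end{enumerate}
\end{lemma}

\begin{proof}
All constants in this proof are uniform in $u\in Z_\ell$. Write $w=w_u$ and $\kappa=\kappa_u$. By \eqref{bounds} and the Sobolev embedding, $\kappa$ and $\|w\|$ are bounded, and so are
$$
a=\int wLu\quad\text{and}\quad b=\int Ku^{p-1}w=\|w\|^2+\kappa a.
$$
From \eqref{r_drops} we get $r_{v_s}\leq r_u+2ta+Ct^2$, whence
\begin{equation}\label{r_step}
-r_{v_s}\geq|r_u|\,(1-2sa-Cs^2).
\end{equation}
This proves (i).

The function $y\mapsto|y|^p$ on $\R^2$ is $C^2$ with Hessian $O(|y|^{p-2})$. Taking $y=(u+tw,t)$ and using H\"older's inequality, we find
$|\partial_t^2k_{v_s}|\leq C\int v_s^{p-2}(w^2+1)\leq C$. Therefore
\begin{equation}\label{k_step}
\partial_tk_{v_s}=pb+O(s),\qquad -k_{v_s}=|r_u|\,\big(\kappa-psb+O(s^2)\big).
\end{equation}
If $k_{v_s}\leq0$, then \eqref{r_step} and \eqref{k_step} give
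\begin{align*}
J(v_s)&\leq|r_u|^{1-\frac p2}\big(\kappa-psb+O(s^2)\big)\big(1+psa+O(s^2)\big)\\
&=J(u)-|r_u|^{1-\frac p2}\,s\,\big(p\|w\|^2+O(s)\big).
\end{align*}
Since $|r_u|^{1-\frac p2}\geq c$ and $\|w\|\geq\delta$, this proves (ii).

Finally, if $k_{v_s}=0$ for some $s\leq\tau$, then $\kappa=O(\tau)$ by \eqref{k_step}. Hence $b\geq\delta^2-C\tau$, and $\partial_tk_{v_s}\geq p\delta^2-C\tau>0$ for all $s\in[0,\tau]$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part (i)}]
Let $u\in E$, and let $0\leq\chi\not\equiv0$ be smooth and supported in $\{K<0\}$. For small $\varepsilon>0$ the normalization of $u+\varepsilon\chi$ lies in $X$, and its energy tends to $0$ with $\varepsilon$. As $J>0$ on $X$, the infimum is not attained.

Conversely, suppose that $\ell_0=\inf_XJ$ is not attained. By Lemma \ref{weak_limit} there are $\ell>\ell_0$ and $\delta>0$ with $\|w_u\|\geq\delta$ on $Z_\ell$. Take $\tau$ from Lemma \ref{step} and $u\in X\cap Z_\ell$ with $J(u)<\ell_0+\tau^2$. The path $\Phi(u,s)$, $0\leq s\leq\tau$, lies in $N$. It cannot end in $X$, since its endpoint would then have energy below $\ell_0$. So it meets $E$.
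\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part (ii)}]
As there are no critical points, Lemma \ref{weak_limit} shows that Lemma \ref{step} applies for every $\ell$. We may take $\tau=\tau(\ell)$ continuous and non increasing: choose admissible values $\tau_1\geq\tau_2\geq\dots$ for $\ell=1,2,\dots$ and interpolate $\tau(j)=\tau_{j+1}$ linearly.

For $u\in X\cup E$ let $s(u)$ be the zero of $k_{v_s}$ in $[0,\tau(J(u))]$ if there is one, and $s(u)=\tau(J(u))$ otherwise. By Lemma \ref{step}(iii) this is well defined, and on that interval
$$
k_{v_s}<0\ \text{ for }\ s<s(u),\qquad k_{v_s}>0\ \text{ for }\ s>s(u).
$$
For fixed $s$ these strict inequalities persist under small changes of $u$, and $\tau\circ J$ is continuous. Hence $s(u)$ is continuous.

The map $Tu=\Phi(u,s(u))$ sends $X\cup E$ continuously into itself. It fixes $E$, where $s(u)=0$, and by Lemma \ref{step}(ii)
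$$
J(Tu)\leq\max\{0,\,J(u)-\tau(\ell)^2\}\quad\text{on }Z_\ell.
$$
So $T^j(Z_\ell)\subset E$ for $j\geq\ell/\tau(\ell)^2$. We join the iterates by
$$
H(u,j+\theta)=\Phi\big(T^ju,\ \theta\,s(T^ju)\big)\in X\cup E,
\qquad j=0,1,\dots,\quad 0\leq\theta\leq1.
$$
This homotopy starts at the identity and fixes $E$. On each relatively open set $\{J<\ell\}$ it becomes stationary after a finite time, with values in $E$. It therefore extends continuously to $(X\cup E)\times[0,\infty]$, and this is a strong deformation retraction onto $E$. Both spaces are contractible by Lemma \ref{interpolation}.
\end{proof}

\section{A Disconnected Exit Set}\label{sec_peaks}

Fix distinct points $\bar a_1,\bar a_2\in M$. The double peak function of \cite{MZ2} is
\begin{equation}\label{Kdp}
K_{dp}=-\bar\alpha+\bar\varphi_1+\bar\varphi_2,\qquad
\bar\alpha=\frac{c_1}{\big(4n(n-1)c_1|M|^{-2/n}\big)^{\frac{n}{n-2}}+c_1},
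\end{equation}
with $\bar\varphi_i=\eta_i/(1+\bar\lambda_i^2\gamma_nG_i^{\frac{2}{2-n}})$. Here $\gamma_n>0$ is a constant, and $G_i$ is the Green's function of the conformal Laplacian with pole $\bar a_i$, taken in a conformal normal metric. The cut-off function $\eta_i$ equals one near $\bar a_i$ and is supported where $G_i>0$.

For small $\rho>0$ consider the geodesic balls $U_i=B_{\rho^2}(\bar a_i)\subset B_i=B_\rho(\bar a_i)$. All we use about $\bar\varphi_i$ is that it is continuous and that, once $\bar\lambda_i$ is large in terms of $\rho$,
\begin{equation}\label{peaks}
0\leq\bar\varphi_i\leq1,\qquad\bar\varphi_i(\bar a_i)=1,\qquad
\bar\varphi_i\leq\rho\ \text{ on }M\setminus U_i.
\end{equation}
By (S), the definition of $\bar\alpha\in(0,1)$ is equivalent to
\begin{equation}\label{alpha}
S\bar\alpha^{2/p}=|M|^{2/n}(1-\bar\alpha)^{2/p}.
\end{equation}
From now on $o(1)$ tends to zero as $\rho\to0$, uniformly in $u\in N$.

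\begin{lemma}\label{masses}
For $u\in N$, $m_i=\int_{U_i}u^p$ and every measurable $A\subset M$,
$$
S\big(m_1^{2/p}+m_2^{2/p}\big)-o(1)\ \leq\ \int u^2\ \leq\
|A|^{2/n}+|M|^{2/n}\Big(\int_{M\setminus A}u^p\Big)^{2/p}.
$$
\end{lemma}

\begin{proof}
The second inequality is H\"older's. For the first, let $\chi_i$ equal $1$ on $U_i$, $0$ outside $B_i$, and $\log(d(\bar a_i,\cdot)/\rho)/\log\rho$ in between. Then $\|\nabla\chi_i\|_n^n\leq C|\log\rho|^{1-n}$, so that $\|u\nabla\chi_i\|_2\leq\|\nabla\chi_i\|_n=o(1)$. In normal coordinates on $B_i$ the metric is Euclidean up to a factor $1+o(1)$. Hence (S) and \eqref{bounds} give
$$
Sm_i^{2/p}\leq(1+o(1))\,c_n\|\nabla(\chi_iu)\|_2^2\leq c_n\int_{B_i}|\nabla u|^2+o(1).
$$
We sum over the two disjoint balls and use $r_u<0$.
\end{proof}

\begin{proposition}\label{disconnected}
Let $\rho$ be small, and let $\bar\varphi_1,\bar\varphi_2$ be continuous functions with \eqref{peaks}. Then $K=-\bar\alpha+\bar\varphi_1+\bar\varphi_2$ changes sign and satisfies (H2) and \eqref{mean}, and its exit set has at least two connected components.
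\end{proposition}

\begin{proof}
We have $K(\bar a_i)>0$, and $K<0$ outside the small balls $U_1,U_2$, which gives (H2). The mean value $\beta$ of $\bar\varphi_1+\bar\varphi_2$ satisfies $0<\beta=o(1)$, which gives \eqref{mean}. Let
$$
q_i(u)=\int\bar\varphi_iu^p,\quad\text{so that}\quad k_u=q_1(u)+q_2(u)-\bar\alpha.
$$
It suffices to show that the continuous function $q_1-q_2$ has no zero on $E$, but takes both signs there.

\smallskip
\emph{There is no zero.} If $u\in E$ and $q_1(u)=q_2(u)$, then $m_i\geq q_i(u)-\rho=\bar\alpha/2-\rho$. Lemma \ref{masses} with $A=U_1\cup U_2$ and \eqref{alpha} yield
$$
2^{2/n}S\bar\alpha^{2/p}=2S(\bar\alpha/2)^{2/p}
\leq|M|^{2/n}(1-\bar\alpha)^{2/p}+o(1)=S\bar\alpha^{2/p}+o(1).
$$
This is false for small $\rho$.

\smallskip
\emph{Both signs occur.} Now $\rho$ and the $\bar\varphi_i$ are fixed, with $2\rho+\beta<\bar\alpha/2$. Since $\beta>0$, we can choose $0<\theta_0<\bar\alpha$ with $\theta_0+(1-\theta_0)\beta>\bar\alpha$.

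There are smooth $z>0$ with $\|z\|_p=1$ for which $c_n\|\nabla z\|_2^2$ is arbitrarily close to $S$ and $z^pd\mu_{g_0}$ is weakly arbitrarily close to the Dirac mass at $\bar a_1$. Indeed, take a nearly optimal $0\leq f\in C_c^\infty(\R^n)$ in (S), rescale it into a small normal coordinate ball at $\bar a_1$, add a small constant and normalize. For such $z$ and $0\leq\theta\leq\theta_0$ we obtain from \eqref{r_theta}, \eqref{alpha} and $\theta_0<\bar\alpha$
$$
r_{z_\theta}\leq\theta_0^{2/p}c_n\|\nabla z\|_2^2-|M|^{2/n}(1-\theta_0)^{2/p}<0.
$$
Since $q_1(z)$ is close to $1$ and $q_2(z)$ is close to $\bar\varphi_2(\bar a_1)\leq\rho$, we also have
$$
k_{z_0}=\beta-\bar\alpha<0,\qquad
k_{z_{\theta_0}}\geq\theta_0q_1(z)+(1-\theta_0)\beta-\bar\alpha>0,\qquad
q_2(z_\theta)\leq2\rho+\beta<\frac{\bar\alpha}{2}.
$$
Thus $z_\theta\in E$ for some $\theta\in(0,\theta_0)$, and there $q_2<\bar\alpha/2<q_1$. Exchanging the two peaks gives the opposite sign.
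\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}, part (iii)}]
For large $\bar\lambda_1,\bar\lambda_2$ Proposition \ref{disconnected} applies to $K_{dp}$. So $E$ is disconnected, and $\{\partial J=0\}\neq\emptyset$ by part (ii).
\end{proof}

\begin{remark}
As in \cite{MZ2} we have treated $K_{dp}$ as smooth, although $G_i^{2/(2-n)}$ may have only finite regularity at its pole. This does no harm. Proposition \ref{disconnected} requires only continuity, and all proofs above hold verbatim for $K\in C^{0,\gamma}$, $0<\gamma<1$, with $C^{2,\gamma}$ in place of $C^\infty$. They then produce a classical solution of \eqref{equation}.
\end{remark}

\section{Appendix}

The following examples are not part of the proof of Theorem \ref{main}. They show that the convention \eqref{mean} cannot be omitted from its statement.

\begin{proposition}
There are smooth, sign changing functions $K$ with (H2), $\int K>0$ and hence $\{\partial J=0\}=\emptyset$, for which, respectively,
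\begin{enumerate}[label=(\roman*)]
\item $X=E=\emptyset$;
\item $X\neq\emptyset$ and $X\cup E$ is disconnected.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho$ be small. Cover $M$ by finitely many balls of radius $\rho$, among them $B_1,B_2$, and let $\Sigma$ be the union of their boundaries with $B_1\cup B_2$ removed. Then $\Sigma$ is a compact null set, and each component of $M\setminus\Sigma$ lies in a ball of radius $\rho$. So every $K$ which is negative on $\Sigma$ satisfies (H2).

Let $0\leq\psi\leq1$ be smooth and equal to one on $\Sigma$. We take its support $A$ disjoint from $U_1\cup U_2$ and of volume $|A|\leq\rho$ as small as we like. By \eqref{bounds} and Lemma \ref{masses},
$$
m=\int_{M\setminus A}u^p\geq c>0\quad\text{on }N,
$$
with $c$ independent of $\rho$ and $\psi$. For (i) take $K=1-\psi-\rho\psi$. Then $k_u\geq m-\rho>0$ on $N$.

For (ii) take smooth $\bar\varphi_i$ with \eqref{peaks} and
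$$
K=(1-\psi)(\bar\alpha-\bar\varphi_1-\bar\varphi_2)-\rho\psi.
$$
If $|A|$ is small enough, then $\int K>0$, and the two functions $z_{\theta_0}$ from the proof of Proposition \ref{disconnected}, one for each peak, lie in $X$. They give $q_1-q_2$ opposite signs. Suppose that $q_1=q_2$ at some $u\in X\cup E$. From $0\geq k_u\geq\bar\alpha m-q_1-q_2-\rho$ we get $m_i\geq\bar\alpha m/2-2\rho$. Lemma \ref{masses} for the set $A\cup U_1\cup U_2$ and \eqref{alpha} then give
$$
2^{2/n}S(\bar\alpha m)^{2/p}\leq|M|^{2/n}\big((1-\bar\alpha)m\big)^{2/p}+o(1)=S(\bar\alpha m)^{2/p}+o(1).
$$
For small $\rho$ this contradicts $m\geq c$.
\end{proof}

\end{document}
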